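\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\scal}[2]{\left\langle #1;#2\right\rangle}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\WT}{W_{T}^{1,2}}
\newcommand{\WN}{W_{N}^{1,2}}
\newcommand{\Kt}{\widetilde{K}}

\begin{document}

\title{On the domains with Gaffney constant one:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Csat\'o, Dacorogna and Sil which characterizes the domains where
\[
\norm{\nabla\omega}_{L^{2}}^{2}\leq C\left(\norm{d\omega}_{L^{2}}^{2}+\norm{\delta\omega}_{L^{2}}^{2}+\norm{\omega}_{L^{2}}^{2}\right)
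\]
holds with $C=1$ for all $k$-forms whose tangential (or normal) part vanishes on the boundary.
\end{abstract}

\section{Introduction}

Consider a vector field on a bounded $C^{2}$ open set $\Omega\subset\R^{n}$ which is either everywhere normal or everywhere tangent to $\partial\Omega$. Gaffney inequality bounds its gradient in $L^{2}$ by its curl, its divergence and the field itself. The same holds for a $k$-form $\omega$, with $d$ and $\delta$ in place of curl and divergence. The boundary condition is then $\nu\wedge\omega=0$ (the space $\WT$) or $\nu\ip\omega=0$ (the space $\WN$), where $\nu$ is the outward unit normal. With $\norm{\cdot}$ denoting the norm of $L^{2}(\Omega)$, the best constant in the first case is
\begin{equation}\label{eq:CT}
C_{T}(\Omega,k)=\sup_{\omega\in\WT\setminus\{0\}}\frac{\norm{\nabla\omega}^{2}}{\norm{d\omega}^{2}+\norm{\delta\omega}^{2}+\norm{\omega}^{2}}\,,
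\end{equation}
and $C_{N}(\Omega,k)$ is the same supremum over $\WN$.

Csat\'o, Dacorogna and Sil \cite[Theorem 8]{CDS} proved, for smooth $\Omega$ and $1\leq k\leq n-1$, that $C_{T}(\Omega,k)=1$ is equivalent to each of the following properties (see Theorem \ref{thm:main} for the precise statement).

\smallskip
- A certain quadratic form $\Kt$ is non-negative on $\partial\Omega$.

- The inequality holds with constant $1$ and without the term $\norm{\omega}^{2}$.

- Every sum of $n-k$ principal curvatures of $\partial\Omega$ is non-negative.

- The supremum in (\ref{eq:CT}) is not a maximum.

- The constant is unchanged by dilations of $\Omega$.

\smallskip
Our purpose is to prove this theorem by a simpler route, which needs only a $C^{2}$ boundary. We use nothing from \cite{CDS}, and we do not assume Gaffney inequality. The only analytic facts we quote are the density and compactness theorems for $W^{1,2}$. There are three simplifications.

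\smallskip
1) \emph{One compactness argument.} The numerator and the denominator in (\ref{eq:CT}) differ by a weakly continuous functional. This shows at once that $C_{T}\geq1$, that $C_{T}$ is finite, and that it is attained if it exceeds $1$ (Proposition \ref{prop:max}). In \cite{CDS} the first fact comes from an explicit oscillating sequence and the second is quoted. The third comes from a trace inequality with a small parameter, followed by a splitting of the energy of a maximizing sequence.

\smallskip
2) \emph{No moving frames and no index computations.} The form $\Kt$ is the trace of a bilinear map, so it can be computed in any orthonormal basis at a single point (Lemma \ref{lem:curv}). This replaces the five lemmas of \cite[Sections 4.2--4.4]{CDS}.

\smallskip
3) \emph{Only forms $\nu\wedge\alpha$ are differentiated.} For these, one application of the product rule identifies the boundary term of Green formula with $\Kt$. Every element of $\WT$ is such a form plus a form of zero trace, which gives the general integral identity (Lemma \ref{lem:identity}).

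\smallskip
After this, two cases suffice. If the curvature condition holds, all six statements are true. If it fails, one family of test forms shows that all six are false.

\smallskip
Let us place these ingredients in the literature. The inequality is due to Gaffney \cite{Gaffney} and, in the presence of a boundary, to Friedrichs \cite{Friedrichs} and Morrey \cite{Morrey}. That the curvature condition is sufficient was noticed by Mitrea \cite{Mitrea}. The identity of Lemma \ref{lem:identity} is classical, as is the use of Green formula to obtain it. Versions are in Schwarz \cite[Section 2.1]{Schwarz}, Csat\'o-Dacorogna \cite{CD}, Csat\'o-Dacorogna-Kneuss \cite[Theorem 5.7]{CDK}, Raulot-Savo \cite[Theorem 3]{RS} and \cite[Sections 6 and 7]{CDS}. A short proof in coordinates, for smooth forms with $\nu\ip\omega=0$, is given by Ji-Liu-Yu \cite[Proposition 3.1]{JLY}, following Morrey, Kohn and H\"ormander. The diagonalization in Lemma \ref{lem:curv} is a standard device, used for related operators in \cite[Section 1]{JLY}, \cite{RS} and the appendix of \cite{CDS}. From \cite{CDS} we keep two ideas: concentrating a test form near the boundary, and dilating a maximizer. For upper bounds on the constant for vector fields without curvature conditions, see Gerner \cite{Gerner}.

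Finally, the principle behind Proposition \ref{prop:max} is a familiar one: a best constant is attained when it is strictly beyond the level reached by weakly null sequences. It appears in Marcus-Mizel-Pinchover \cite{MMP} for Hardy inequality and in Lewicka-M\"uller \cite{LM} for Korn inequality.

\section{Notations}

Our conventions are those of \cite{CDK} and \cite{CDS}. Throughout, $1\leq k\leq n-1$.

\smallskip
\emph{(i)} $\Lambda^{k}$ is the space of exterior $k$-forms on $\R^{n}$, with its usual scalar product $\scal{\cdot}{\cdot}$, and $\Lambda^{-1}=\{0\}$. Vectors are identified with $1$-forms and $e_{j}=dx^{j}$. The increasing $k$-fold exterior products of the elements of any orthonormal basis of $\R^{n}$ form an orthonormal basis of $\Lambda^{k}$.

\smallskip
\emph{(ii)} For $a,b\in\Lambda^{1}$, the exterior and interior products satisfy $a\wedge(a\wedge\alpha)=0$, $a\ip(a\ip\alpha)=0$ and
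\begin{equation}\label{eq:alg}
\scal{a\wedge\alpha}{\beta}=\scal{\alpha}{a\ip\beta},\qquad
a\ip(b\wedge\alpha)+b\wedge(a\ip\alpha)=\scal{a}{b}\alpha.
\end{equation}

\emph{(iii)} Derivatives act on the Cartesian coefficients. We write $\partial_{a}$ for the derivative in the direction $a$, and
\[
d\omega=\sum_{j=1}^{n}e_{j}\wedge\omega_{x_{j}},\qquad
\delta\omega=\sum_{j=1}^{n}e_{j}\ip\omega_{x_{j}},\qquad
|\nabla\omega|^{2}=\sum_{j=1}^{n}|\omega_{x_{j}}|^{2}.
\]
The second formula in (\ref{eq:alg}) gives $d\delta+\delta d=\Delta=\sum_{j}\partial_{e_{j}}^{2}$.

\smallskip
\emph{(iv)} $\Omega\subset\R^{n}$ is a non-empty bounded open set of class $C^{2}$. We fix any extension $\nu\in C^{1}(\R^{n};\Lambda^{1})$ of its outward unit normal with $|\nu|=1$ near $\partial\Omega$. For instance, one can normalize the gradient of a defining function and cut it off.

\smallskip
\emph{(v)} At a given point of $\partial\Omega$, the map $a\mapsto\partial_{a}\nu$ is a symmetric endomorphism of the tangent space. That space therefore has an orthonormal basis $E_{1},\dots,E_{n-1}$ with
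\[
\partial_{E_{l}}\nu=\gamma_{l}E_{l}\,,
\]
where the $\gamma_{l}$ are the principal curvatures. For $I=\{i_{1}<\dots<i_{k-1}\}\subset\{1,\dots,n-1\}$ we set
\[
E_{I}=E_{i_{1}}\wedge\dots\wedge E_{i_{k-1}}\quad(E_{\emptyset}=1)\qquad\text{and}\qquad\sigma_{I}=\sum_{l\notin I}\gamma_{l}\,.
\]
Thus the $\sigma_{I}$ are all the sums of $n-k$ principal curvatures.

\smallskip
\emph{(vi)} $\WT=\WT(\Omega;\Lambda^{k})$ and $\WN=\WN(\Omega;\Lambda^{k})$ are the closed subspaces of $W^{1,2}(\Omega;\Lambda^{k})$ on which the trace of $\nu\wedge\omega$, respectively of $\nu\ip\omega$, vanishes.

\section{Some generalities}

We use three textbook facts, valid on every bounded Lipschitz open set (see \cite[Chapter 2]{Necas}).

\smallskip
(a) The restrictions of functions in $C^{\infty}(\R^{n})$ are dense in $W^{1,2}(\Omega)$.

(b) $C_{0}^{\infty}(\Omega)$ is dense in the subspace of functions with zero trace.

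(c) The embedding of $W^{1,2}(\Omega)$ in $L^{2}(\Omega)$ and the trace map from $W^{1,2}(\Omega)$ to $L^{2}(\partial\Omega)$ are compact.

\smallskip
We also need Green formula in the following form.

\begin{lemma}\label{lem:green}
Every $\omega\in C^{1}(\R^{n};\Lambda^{k})$ satisfies
\[
\norm{d\omega}^{2}+\norm{\delta\omega}^{2}-\norm{\nabla\omega}^{2}
=\int_{\partial\Omega}\big(\scal{\nu\wedge\omega}{d\omega}+\scal{\nu\ip\omega}{\delta\omega}-\scal{\omega}{\partial_{\nu}\omega}\big).
\]
\end{lemma}

\begin{proof}
Only first derivatives appear, so by mollification we may take $\omega$ smooth. The divergence theorem gives $\int_{\Omega}(\scal{d\alpha}{\beta}+\scal{\alpha}{\delta\beta})=\int_{\partial\Omega}\scal{\nu\wedge\alpha}{\beta}$. Adding the cases $(\alpha,\beta)=(\omega,d\omega)$ and $(\alpha,\beta)=(\delta\omega,\omega)$, we get
\[
\norm{d\omega}^{2}+\norm{\delta\omega}^{2}+\int_{\Omega}\scal{\omega}{\Delta\omega}
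=\int_{\partial\Omega}\big(\scal{\nu\wedge\omega}{d\omega}+\scal{\nu\ip\omega}{\delta\omega}\big).
\]
Now subtract $\norm{\nabla\omega}^{2}+\int_{\Omega}\scal{\omega}{\Delta\omega}=\int_{\partial\Omega}\scal{\omega}{\partial_{\nu}\omega}$.
\end{proof}

\section{The main theorem}

\subsection{Statement of the theorem}

\begin{definition}
The set $\Omega$ is \emph{$p$-convex} if $\gamma_{i_{1}}+\dots+\gamma_{i_{p}}\geq0$ on $\partial\Omega$ whenever $1\leq i_{1}<\dots<i_{p}\leq n-1$. In particular, it is $(n-k)$-convex exactly when all the $\sigma_{I}$ are non-negative on $\partial\Omega$.
\end{definition}

\begin{definition}
For $\alpha\in\Lambda^{k-1}$ and $\omega\in\Lambda^{k}$ we set, at each point of $\partial\Omega$,
\[
K^{\nu}(\alpha)=\sum_{j=1}^{n}e_{j}\ip(\nu_{x_{j}}\wedge\alpha)\qquad\text{and}\qquad
\Kt(\omega)=\scal{K^{\nu}(\nu\ip\omega)}{\nu\ip\omega}.
\]
\end{definition}

Thus $K^{\nu}(\alpha)$ is $\delta(\nu\wedge\alpha)$ computed with the coefficients of $\alpha$ held constant, which is how it is defined in \cite{CDS}. The coefficients of the quadratic form $\Kt$ are continuous on $\partial\Omega$.

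\begin{theorem}[Csat\'o-Dacorogna-Sil]\label{thm:main}
For a bounded open set $\Omega\subset\R^{n}$ of class $C^{2}$ and $1\leq k\leq n-1$, the six conditions below are equivalent.

\smallskip
\emph{(i)} $C_{T}(\Omega,k)=1$.

\emph{(ii)} $\Kt(\omega)\geq0$ almost everywhere on $\partial\Omega$, for all $\omega\in\WT(\Omega;\Lambda^{k})$.

\emph{(iii)} $\norm{\nabla\omega}^{2}\leq\norm{d\omega}^{2}+\norm{\delta\omega}^{2}$ for all $\omega\in\WT(\Omega;\Lambda^{k})$.

\emph{(iv)} $\Omega$ is $(n-k)$-convex.

\emph{(v)} No form attains the supremum in (\ref{eq:CT}).

\emph{(vi)} $C_{T}(t\,\Omega,k)=C_{T}(\Omega,k)$ for all $t>0$.
\end{theorem}

\begin{remark}
\emph{(i)} The Hodge operator $\ast$ maps $\WN(\Omega;\Lambda^{k})$ onto $\WT(\Omega;\Lambda^{n-k})$. It preserves $|\omega|$ and $|\nabla\omega|$ and exchanges $|d\omega|$ with $|\delta\omega|$. Hence $C_{N}(\Omega,k)=C_{T}(\Omega,n-k)$, and the theorem holds with $N$ in place of $T$, with $\Kt(\ast\omega)$ in (ii) and with $k$-convexity in (iv).

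\smallskip
\emph{(ii)} When $\Omega$ is not $(n-k)$-convex, the last step of the proof, applied to each $t\,\Omega$, shows that $t\mapsto C_{T}(t\,\Omega,k)$ is strictly decreasing. So it is enough to require (vi) for one $t\neq1$.
\end{remark}

\subsection{The boundary form and the principal curvatures}

\begin{lemma}\label{lem:curv}
At every point of $\partial\Omega$ and for every $\omega\in\Lambda^{k}$,
\[
\Kt(\omega)=\sum_{I}\sigma_{I}\scal{\nu\ip\omega}{E_{I}}^{2}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=\nu\ip\omega$. Since $\nu\ip\alpha=0$, we have $\alpha=\sum_{I}\alpha_{I}E_{I}$ with $\alpha_{I}=\scal{\alpha}{E_{I}}$. By (\ref{eq:alg}),
\[
\Kt(\omega)=\sum_{j=1}^{n}\scal{\nu_{x_{j}}\wedge\alpha}{e_{j}\wedge\alpha},
\]
which is the trace of the bilinear form $(a,b)\mapsto\scal{\partial_{a}\nu\wedge\alpha}{b\wedge\alpha}$ on $\R^{n}$. Computing this trace in the orthonormal basis $\nu,E_{1},\dots,E_{n-1}$ gives
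\[
\Kt(\omega)=\scal{\partial_{\nu}\nu\wedge\alpha}{\nu\wedge\alpha}+\sum_{l=1}^{n-1}\gamma_{l}\,|E_{l}\wedge\alpha|^{2}.
\]
By (\ref{eq:alg}) and $\nu\ip\alpha=0$, the first term equals $\scal{\partial_{\nu}\nu}{\nu}|\alpha|^{2}$, which vanishes because $|\nu|=1$ near $\partial\Omega$. The formula now follows from $|E_{l}\wedge\alpha|^{2}=\sum_{I\not\ni l}\alpha_{I}^{2}$.
\end{proof}

\subsection{The integral identity}

\begin{lemma}\label{lem:identity}
Every $\omega\in\WT(\Omega;\Lambda^{k})$ satisfies
\begin{equation}\label{eq:identity}
\norm{d\omega}^{2}+\norm{\delta\omega}^{2}-\norm{\nabla\omega}^{2}=\int_{\partial\Omega}\Kt(\omega).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $\omega=\nu\wedge\alpha+\varphi$, where $\alpha\in C^{1}(\R^{n};\Lambda^{k-1})$, $\nu\ip\alpha=0$ and $\varphi\in C_{0}^{\infty}(\Omega;\Lambda^{k})$. Near $\partial\Omega$ we have $\nu\wedge\omega=0$, $\nu\ip\omega=\alpha$ and $|\omega|^{2}=|\alpha|^{2}$. The last equality gives $\scal{\omega}{\partial_{\nu}\omega}=\scal{\alpha}{\partial_{\nu}\alpha}$. On $\partial\Omega$, the product rule and (\ref{eq:alg}) give
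\[
\delta\omega=K^{\nu}(\alpha)+\sum_{j=1}^{n}e_{j}\ip(\nu\wedge\alpha_{x_{j}})=K^{\nu}(\alpha)+\partial_{\nu}\alpha-\nu\wedge\delta\alpha.
\]
Since $\scal{\alpha}{\nu\wedge\delta\alpha}=\scal{\nu\ip\alpha}{\delta\alpha}=0$, the boundary integrand in Lemma \ref{lem:green} is
\[
\scal{\alpha}{\delta\omega}-\scal{\alpha}{\partial_{\nu}\alpha}=\scal{K^{\nu}(\alpha)}{\alpha}=\Kt(\omega).
\]

\emph{Step 2.} Let $\omega\in\WT$ be arbitrary. By (\ref{eq:alg}), the form $\omega-\nu\wedge(\nu\ip\omega)$ equals $\nu\ip(\nu\wedge\omega)$ near $\partial\Omega$, so it has zero trace. By (b) it is the $W^{1,2}$ limit of forms $\varphi_{s}\in C_{0}^{\infty}(\Omega;\Lambda^{k})$. By (a), $\omega$ is the $W^{1,2}$ limit of forms $\beta_{s}\in C^{\infty}(\R^{n};\Lambda^{k})$. Step 1 applies to $\nu\wedge(\nu\ip\beta_{s})+\varphi_{s}$, which tends to $\omega$ in $W^{1,2}$, and both sides of (\ref{eq:identity}) are continuous on $W^{1,2}$.
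\end{proof}

\subsection{Existence of maximizers}

For $\omega\in\WT$ set
\[
D(\omega)=\norm{d\omega}^{2}+\norm{\delta\omega}^{2}+\norm{\omega}^{2}\qquad\text{and}\qquad
F(\omega)=-\norm{\omega}^{2}-\int_{\partial\Omega}\Kt(\omega).
\]
Lemma \ref{lem:identity} says that $\norm{\nabla\omega}^{2}=D(\omega)+F(\omega)$. The quotient in (\ref{eq:CT}) is therefore
\begin{equation}\label{eq:R}
R(\omega)=1+\frac{F(\omega)}{D(\omega)}\,.
\end{equation}

\begin{proposition}\label{prop:max}
We always have $C_{T}(\Omega,k)\geq1$. If $C_{T}(\Omega,k)>1$, then the supremum in (\ref{eq:CT}) is attained, and in particular it is finite.
\end{proposition}

\begin{proof}
Consider a sequence $\omega_{s}\in\WT$ with $\norm{\omega_{s}}^{2}+\norm{\nabla\omega_{s}}^{2}=1$ which converges weakly in $W^{1,2}$ to some $\omega\in\WT$. By (c) and the weak lower semicontinuity of the $L^{2}$ norm,
\begin{equation}\label{eq:weak}
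\norm{\omega_{s}}\rightarrow\norm{\omega},\qquad F(\omega_{s})\rightarrow F(\omega),\qquad\liminf_{s\rightarrow\infty}D(\omega_{s})\geq D(\omega).
\end{equation}

\emph{Step 1.} If $\omega=0$, then $F(\omega_{s})\rightarrow0$ and $D(\omega_{s})=1-\norm{\omega_{s}}^{2}-F(\omega_{s})\rightarrow1$, so $R(\omega_{s})\rightarrow1$. This applies to any orthonormal sequence of the infinite-dimensional Hilbert space $\WT$. Hence $C_{T}\geq1$.

\smallskip
\emph{Step 2.} Assume $1<C_{T}\leq\infty$ and take for $\omega_{s}$ a normalized maximizing sequence, weakly convergent after extraction. By Step 1 its limit $\omega$ is not zero, so $D(\omega)>0$. Then (\ref{eq:R}) and (\ref{eq:weak}) give
\[
0<C_{T}-1=\lim_{s\rightarrow\infty}\frac{F(\omega_{s})}{D(\omega_{s})}\leq\frac{\max\{F(\omega),0\}}{D(\omega)}\,.
\]
Thus $F(\omega)>0$ and $C_{T}\leq R(\omega)$, so $\omega$ is a maximizer.
\end{proof}

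\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: if (iv) is true, so are the other five conditions.} Lemma \ref{lem:curv} gives (ii), and then Lemma \ref{lem:identity} gives (iii). By (iii), $R(\omega)<1$ for every non-zero $\omega\in\WT$. Since $C_{T}\geq1$, this proves (i) and (v). Each $t\,\Omega$ is also $(n-k)$-convex, so it satisfies (i) as well, and (vi) follows.

\smallskip
\emph{Step 2: if (iv) is false, so are the other five conditions.} Choose $x_{0}\in\partial\Omega$ and $I$ with $\sigma_{I}<0$ at $x_{0}$. Let $\lambda$ be the \emph{constant} form equal to $E_{I}$ at $x_{0}$, and put $\eta=\nu\wedge\lambda\in\WT$. At $x_{0}$ we have $\nu\ip\eta=E_{I}$, so $\Kt(\eta)=\sigma_{I}<0$ there by Lemma \ref{lem:curv}. By continuity, $\Kt(\eta)<0$ on $B\cap\partial\Omega$ for some ball $B$ centered at $x_{0}$. Hence (ii) fails.

Take $\psi\in C_{0}^{\infty}(B)$ with $\psi(x_{0})=1$ and define the Lipschitz forms
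\[
\omega_{m}(x)=e^{-m\operatorname{dist}(x,\partial\Omega)}\,\psi(x)\,\eta(x).
\]
They belong to $\WT$ and all have trace $\psi\eta$, while $\norm{\omega_{m}}\rightarrow0$ by dominated convergence. Therefore
\[
\lim_{m\rightarrow\infty}F(\omega_{m})=-\int_{\partial\Omega}\psi^{2}\,\Kt(\eta)>0.
\]
By (\ref{eq:R}), $R(\omega_{m})>1$ for large $m$, so (i) and (iii) fail. Proposition \ref{prop:max} now provides a maximizer $u$, so (v) fails.

Finally let $0<t<1$. The form $x\mapsto u(x/t)$ belongs to $\WT(t\,\Omega;\Lambda^{k})$. Using it as a test form and changing variables, we find
\[
C_{T}(t\,\Omega,k)\geq\frac{\norm{\nabla u}^{2}}{\norm{du}^{2}+\norm{\delta u}^{2}+t^{2}\norm{u}^{2}}>R(u)=C_{T}(\Omega,k),
\]
so (vi) fails.
\end{proof}

\end{document}
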